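\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Volumes and centroids of projections]{Do the volumes and centroids of projections determine a convex body?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\le n-2$. We prove that every convex polytope in $\R^n$ is determined, among all convex bodies, by the volumes and centroids of its $k$-dimensional projections. No symmetry or genericity is assumed. The same holds for every convex body whose $k$-th area measure is singular. Smooth bodies are determined within their class once the mean widths of the projections are also given. Consequently, a body of either kind is centrally symmetric if and only if the centroid of each $k$-dimensional projection is the projection of its centroid. For projections onto hyperplanes we prove that most convex bodies are determined.
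\end{abstract}

\maketitle

\section{Introduction}

By a convex body in $\R^n$ we mean a compact convex set $K$ with interior points. We write $|\cdot|$ for volume in the appropriate dimension and
$$c(K)=\frac1{|K|}\int_K x\,dx$$
for the centroid. The Grassmannian of $k$-dimensional subspaces is $G(n,k)$, and $P_H$ is the orthogonal projection onto a subspace $H$.

If $K$ has a center of symmetry, then $c(P_HK)=P_Hc(K)$ for every $H$. Myroshnychenko, Tatarko, and Yaskin \cite{MTY} found the sharp bound, relative to the width, for the distance between these two points when $K$ is arbitrary. Together with Ryabogin, they later showed in \cite{MRTY} that the same constant governs the distance between the centroids of $K$ and of $\partial K$; the planar case is due to Nazarov, Ryabogin, and Yaskin \cite{NRY}. These theorems measure how far the centroid of a projection can move. Here we ask what its position reveals about the body. Fix $1\le k\le n-1$.

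\begin{question}\label{Q1}
Suppose that $c(P_HK)=P_Hc(K)$ for all $H\in G(n,k)$. Must $K$ be centrally symmetric?
\end{question}

\begin{question}\label{Q2}
Suppose that $|P_HK|=|P_HL|$ and $c(P_HK)=c(P_HL)$ for all $H\in G(n,k)$. Must $K=L$?
\end{question}

The first question is the case $L=2c(K)-K$ of the second. The second asks for a version of Aleksandrov's projection theorem without symmetry. That theorem says that the numbers $|P_HK|$ determine an origin-symmetric body among origin-symmetric bodies. For general bodies it fails badly: non-congruent polytopes, and non-congruent smooth bodies, can have projections with the same intrinsic volumes in every dimension. We refer to \cite{GV}, \cite{GSW}, and \cite[Section~3.3]{Ga} for such examples, and to \cite{B}, \cite{GSW} for results determining typical bodies up to translation and reflection.

The closest positive results known to us are the following. Schneider \cite{S} proved that a convex body is determined by the mean widths and Steiner points of its projections. B\"or\"oczky and Schneider \cite{BS} proved that it is determined by the volumes and centroids of its sections through an interior point. In these problems the data are linear in the support function or in powers of the radial function. The data in Question~\ref{Q2} have no such form, and we know of no earlier answer to either question for $k\ge2$.

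For $k\le n-2$ we answer both questions for all polytopes and, more generally, for all bodies with singular $k$-th area measure. For smooth bodies we answer Question~\ref{Q1}, and we answer Question~\ref{Q2} under the extra assumption that the mean widths of the projections agree. For $k=n-1$ we answer Question~\ref{Q2} for most convex bodies. This is short of a complete solution: we do not settle the questions for arbitrary convex bodies, nor for all polytopes when $k=n-1$.

\section{Main results}

The case $k=1$ is immediate. A segment is determined by its length and midpoint, so the data give the support function $h_K$. From now on $k\ge2$, and we write $K\sim_k L$ if $K$ and $L$ satisfy the hypothesis of Question~\ref{Q2}.

Let $S_K$ be the surface area measure of $K$ and $S_k(K,\cdot)$ its $k$-th area measure. If $K$ spans a proper subspace, $S_K$ is computed in that subspace. A measure on a sphere is \emph{singular} if it is concentrated on a set of spherical Lebesgue measure zero. The measure $S_k(K,\cdot)$ is singular for every polytope, since it is carried by finitely many proper great subspheres. Standard facts about area measures and mixed volumes are taken from \cite{Sch}.

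\begin{theorem}\label{T1}
Let $2\le k\le n-2$. Let $K\subset\R^n$ be a polytope or, more generally, a convex body for which $S_k(K,\cdot)$ is singular. If $L$ is any convex body with $L\sim_kK$, then $L=K$.
\end{theorem}

Call a body \emph{smooth} if $h_K\in C^3(S^{n-1})$ and its principal radii of curvature are positive.

\begin{theorem}\label{T2}
Let $2\le k\le n-2$, and let $K,L\subset\R^n$ be smooth convex bodies with $K\sim_kL$. If $P_HK$ and $P_HL$ have the same mean width for all $H\in G(n,k)$, then $K=L$.
\end{theorem}

The projections of $K$ and of its reflection $2p-K$ always have equal volumes and equal mean widths. They have equal centroids exactly when $c(P_HK)=P_Hp$. The two theorems therefore give the following answer to Question~\ref{Q1}.

\begin{corollary}
Let $2\le k\le n-2$ and $p\in\R^n$. Suppose that $K$ is smooth or that $S_k(K,\cdot)$ is singular. Then $K$ is symmetric about $p$ if and only if $c(P_HK)=P_Hp$ for all $H\in G(n,k)$.
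\end{corollary}

The idea behind Theorem~\ref{T1} is that the volumes control the even part of the mixed volumes of degree $k$ in $K$, while the centroids control the odd part of those of degree $k+1$. The Aleksandrov--Fenchel inequality connects the two.

\begin{proof}[Proof of Theorem~\ref{T1}]
We divide the argument into six steps. Steps 1 and 3 make no use of singularity.

\medskip
{\it Step 1 - Passing from projections to the boundary.}
Let $m\ge3$, and let $K,L\subset\R^m$ be convex bodies with $K\sim_{m-1}L$. By Cauchy's formula and the injectivity of the cosine transform on even measures,
\begin{equation}\label{even}
S_K+S_{-K}=S_L+S_{-L}.
\end{equation}

Let $n_K(x)$ be the outer unit normal, which exists for almost every $x\in\partial K$. Define an $\R^m$-valued measure on $S^{m-1}$ by
$$\nu_K(\omega)=\int_{\{x\in\partial K:\ n_K(x)\in\omega\}}x\,d\mathcal H^{m-1}(x).$$
Then $\nu_K=x_KS_K$, where $x_K(\theta)\in K$ and $\langle x_K(\theta),\theta\rangle=h_K(\theta)$ for $S_K$-almost every $\theta$. Also $\nu_{-K}(\omega)=-\nu_K(-\omega)$. Set
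\begin{equation}\label{nusigma}
\begin{aligned}
\nu&=\nu_K-\nu_{-K}-\nu_L+\nu_{-L},\\
\sigma&=\langle\theta,\nu\rangle=h_KS_K-h_{-K}S_{-K}-h_LS_L+h_{-L}S_{-L}.
\end{aligned}
\end{equation}
Thus $\nu$ is twice the even part of $\nu_K-\nu_L$. We claim that
\begin{equation}\label{key}
m\int_{S^{m-1}}\psi\,d\nu=\int_{S^{m-1}}D\psi\,d\sigma
\end{equation}
for every $1$-homogeneous $\psi\in C^1(\R^m\setminus\{0\})$, where $D\psi$ is the Euclidean gradient.

For a unit vector $u$, the boundary of $K$ covers $P_{u^\perp}K$ twice, so
$$2\int_{P_{u^\perp}K}y\,dy=P_{u^\perp}\int_{S^{m-1}}|\langle u,\theta\rangle|\,d\nu_K(\theta).$$
The left side is the same for $K$ and $L$. Hence $\int|\langle u,\theta\rangle|\,d\nu$ is parallel to $u$. The function $\varphi(x)=\langle u,x\rangle|\langle u,x\rangle|$ has gradient $2|\langle u,x\rangle|u$, and therefore it satisfies
\begin{equation}\label{curl}
\int_{S^{m-1}}\big(\partial_i\varphi\,d\nu_j-\partial_j\varphi\,d\nu_i\big)=0,\qquad 1\le i,j\le m.
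\end{equation}

Integrate \eqref{curl} in $u$ against a spherical harmonic of odd degree $l$. By the Funk--Hecke theorem and Rodrigues' formula \cite[Chapter~3]{Gr}, the result is \eqref{curl} for the $2$-homogeneous extension of that harmonic, multiplied by a non-zero multiple of
$$\lambda_l=\int_0^1t^2F^{(l)}(t)\,dt,\qquad F(t)=(1-t^2)^{l+(m-3)/2}.$$
Clearly $\lambda_1\ne0$. For odd $l\ge3$, integration by parts gives $\lambda_l=-2F^{(l-3)}(0)\ne0$. So \eqref{curl} holds for all odd harmonics. It holds for even $\varphi$ as well, because then $D\varphi$ is odd while $\nu$ is even. By approximation it holds for every $2$-homogeneous $\varphi\in C^1(\R^m\setminus\{0\})$.

Now take $\varphi=x_i\psi$ and sum over $i$. We have $\sum_i\partial_i(x_i\psi)=(m+1)\psi$ and $\sum_i\partial_j(x_i\psi)\nu_i=\psi\nu_j+(\partial_j\psi)\sigma$. This proves \eqref{key}.

\medskip
{\it Step 2 - The singular case.}
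In the setting of Step 1, we show that
\begin{equation}\label{zero}
S_K\text{ is singular}\quad\Longrightarrow\quad \sigma=0\ \text{ and }\ \nu=0.
\end{equation}
On the sphere $D\psi=\psi\theta+\nabla\psi$, where $\nabla$ is the spherical gradient. By \eqref{key},
$$\Big|\int\nabla\psi\,d\sigma\Big|\le C\max_{S^{m-1}}|\psi|.$$
Thus, in local coordinates, the first distributional derivatives of $\sigma$ are measures. The mollifications of $\sigma$ are then locally bounded in $W^{1,1}$, hence locally precompact in $L^1$. So $\sigma$ is absolutely continuous.

On the other hand, if $S_K$ is singular, then so is $S_L$ by \eqref{even}, and so is $\sigma$ by \eqref{nusigma}. Therefore $\sigma=0$, and \eqref{key} gives $\nu=0$.

\medskip
{\it Step 3 - Expressing mixed volumes through projections.}
For a smooth body $M\subset\R^n$, let $R_M(\theta)=\nabla^2h_M+h_MI$, a positive definite operator on $\theta^\perp$. Let $Q_M=(\det R_M)R_M^{-1}$. We identify symmetric operators with bilinear forms. For orthogonal unit vectors $\theta$ and $\eta$, put
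$$q_M(\theta,\eta)=(n+1)R_M(\theta)(\eta,\eta)-\tr R_M(\theta).$$
We claim that for all convex bodies $K,C$ and every smooth $M$,
\begin{equation}\label{mixed}
V(K[n-2],C,M)=a_n\int_{S^{n-1}}\int_{S^{n-1}\cap\eta^\perp}h_C(\theta)\,q_M(\theta,\eta)\,dS_{P_{\eta^\perp}K}(\theta)\,d\eta,
\end{equation}
where $a_n=(2n|S^{n-2}|)^{-1}$.

Both sides are continuous in $K$, so we may assume that $K$ is smooth. Then
$$V(K[n-2],C,M)=\frac1{n(n-1)}\int_{S^{n-1}}h_C\,\tr(Q_KR_M)\,d\theta.$$
The density of $S_{P_{\eta^\perp}K}$ at $\theta$ is the determinant of the form $R_K(\theta)$ restricted to $\theta^\perp\cap\eta^\perp$, which equals $Q_K(\theta)(\eta,\eta)$. If $\eta$ is uniformly distributed on the unit sphere of $\theta^\perp$, then
$$\mathbb E\,Q(\eta,\eta)=\frac{\tr Q}{n-1},\qquad
\mathbb E\,Q(\eta,\eta)R(\eta,\eta)=\frac{\tr Q\tr R+2\tr(QR)}{(n-1)(n+1)}.$$
Hence $\tr(Q_KR_M)=\frac{n-1}2\,\mathbb E\,[Q_K(\eta,\eta)\,q_M(\theta,\eta)]$. Changing the order of integration gives \eqref{mixed}.

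\medskip
{\it Step 4 - An even identity and an odd identity.}
In this step and the next, $n=k+2$. We assume that $K\sim_kL$ and that $S_{P_{\eta^\perp}K}$ is singular for almost every $\eta$. For each $\eta$, Step 1 applies in $\eta^\perp$ to the bodies $P_{\eta^\perp}K$ and $P_{\eta^\perp}L$. Let $\sigma_\eta$ be the corresponding measure \eqref{nusigma}. By \eqref{zero}, $\sigma_\eta=0$ for almost every $\eta$.

Let $M$ be smooth. Reflecting all the bodies does not change a mixed volume, so
$$2V(K[n-2],M,-M)=V(K[n-2],M,-M)+V((-K)[n-2],M,-M).$$
By \eqref{mixed}, the right side depends on $K$ only through the measures $S_{P_{\eta^\perp}K}+S_{-P_{\eta^\perp}K}$. Thus \eqref{even} yields
\begin{equation}\label{E}
V(K[n-2],M,-M)=V(L[n-2],M,-M).
\end{equation}

Next, $V(K[n-1],-M)=V((-K)[n-1],M)$. Apply \eqref{mixed} to each of the bodies $K,-K,L,-L$, with $C$ equal to that same body, and add the results with the signs in \eqref{nusigma}. The right side becomes $a_n\iint q_M\,d\sigma_\eta\,d\eta=0$. Therefore
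\begin{equation}\label{O}
V(K[n-1],M)-V(K[n-1],-M)=V(L[n-1],M)-V(L[n-1],-M).
\end{equation}
By continuity, \eqref{E} and \eqref{O} hold for every convex body $M$. Both identities are symmetric in $K$ and $L$.

\medskip
{\it Step 5 - Comparing the volumes of $K$ and $L$.}
Take $M=K$ in \eqref{E}. By the Aleksandrov--Fenchel inequality, the sequence $V(K[i],L[n-1-i],-K)$, $0\le i\le n-1$, is log-concave. Hence
\begin{align*}
V(K[n-1],-K)&=V(L[n-2],K,-K)\\
&\ge V(K[n-1],-K)^{\frac1{n-1}}\,V(L[n-1],-K)^{\frac{n-2}{n-1}}.
\end{align*}
It follows that $V(K[n-1],-K)\ge V(L[n-1],-K)$. Now \eqref{O} with $M=K$ gives
$$|K|-V(L[n-1],K)=V(K[n-1],-K)-V(L[n-1],-K)\ge0.$$
Combining this with Minkowski's first inequality, we obtain
\begin{equation}\label{mink}
|K|\ge V(L[n-1],K)\ge|L|^{\frac{n-1}n}|K|^{\frac1n}.
\end{equation}
So $|K|\ge|L|$. Interchanging the two bodies, we get $|K|=|L|$, and equality holds throughout \eqref{mink}. By the equality case of Minkowski's inequality, $L$ is a translate of $K$. The centroids of their projections agree, so $L=K$.

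\medskip
{\it Step 6 - Removing the restriction $n=k+2$.}
Let $K$ and $L$ be as in the theorem. We use the projection formula \cite[Section~4.4]{Sch}
$$S_k(K,\omega)=c_{n,k}\int_{G(n,k+1)}S_{P_EK}(\omega\cap E)\,dE,\qquad c_{n,k}>0.$$
Suppose that $S_k(K,\cdot)$ is concentrated on a null set $N$. For almost every $E$, the measure $S_{P_EK}$ is then concentrated on $N\cap E$, and $N\cap E$ is a null set in $S^{n-1}\cap E$. So $S_{P_EK}$ is singular for almost every $E$.

By Fubini's theorem, for almost every $W\in G(n,k+2)$ the bodies $P_WK$ and $P_WL$ satisfy the assumptions of Step 4 in $W$. Hence $P_WK=P_WL$ for almost every $W$. By continuity, $h_K=h_L$.
\end{proof}

\section{Smooth bodies}

For smooth bodies Step 2 is not available. Instead, the measures $\sigma_\eta$ combine into a tensor field that satisfies an overdetermined differential equation.

\begin{proof}[Proof of Theorem~\ref{T2}]
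It suffices to compare the projections of $K$ and $L$ onto subspaces of dimension $k+2$, and these are again smooth. So let $n=k+2$ and $m=n-1\ge3$. The spherical Radon transform is injective on even functions, so the bodies have the same width function
$$w=h_K+h_{-K}=h_L+h_{-L}.$$
Thus $z=h_K-h_L=h_{-L}-h_{-K}$ is odd, and so is $u=z/w$. Suppose, for a contradiction, that $u\not\equiv0$.

\medskip
{\it Step 1 - A differential equation.}
Applying \eqref{even} in every hyperplane gives $Q_K+Q_{-K}=Q_L+Q_{-L}$. Denote this positive definite field by $A$, and set
$$\Psi=Q_K-Q_L=Q_{-L}-Q_{-K},\qquad \Gamma=w^m(w\Psi+zA).$$
These are $C^1$ fields of quadratic forms on the tangent spaces of $S^{n-1}$. The field $\Gamma$ is odd: $\Gamma(-\theta)=-\Gamma(\theta)$ on $\theta^\perp$.

Fix a unit vector $\eta$ and work in $\eta^\perp$. For the projected bodies, the measures \eqref{nusigma} have densities
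\begin{align*}
\sigma&=\Psi(\eta,\eta)\,w+A(\eta,\eta)\,z=w^{-m}\Gamma(\eta,\eta),\\
\nu&=\Psi(\eta,\eta)\,Dw+A(\eta,\eta)\,Dz=\frac{\sigma}{w}\,Dw+wA(\eta,\eta)\,Du.
\end{align*}
Here $w$ and $z$ are extended $1$-homogeneously, and gradients are taken in $\eta^\perp$. On $S^{m-1}$ we have $\int\nabla f\,d\theta=(m-1)\int f\theta\,d\theta$. Integrating by parts in \eqref{key}, we therefore get $m\nu=m\sigma\theta-\nabla\sigma$. The tangential part of this identity reads
\begin{equation}\label{tan}
(\nabla_\xi\Gamma)(\eta,\eta)=-m\,w^{m+1}A(\eta,\eta)\,\partial_\xi u
\end{equation}
for all orthogonal tangent vectors $\xi,\eta$. Here $\nabla$ is the covariant derivative on $S^{n-1}$, and we used that $\eta$ is parallel along $S^{n-1}\cap\eta^\perp$.

For arbitrary $\xi$ and $\eta$, the difference of the two sides of \eqref{tan} has the form $\langle\xi,T(\eta)\rangle$, with $T$ quadratic and $T(\eta)$ parallel to $\eta$. Since $\eta_jT_i=\eta_iT_j$, the polynomial $T_i$ is divisible by $\eta_i$. Hence there is a tangent vector $Y=Y(\theta)$ such that
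\begin{equation}\label{system}
(\nabla_\xi\Gamma)(\eta,\eta)=-m\,w^{m+1}A(\eta,\eta)\,\partial_\xi u+2\langle\xi,\eta\rangle\langle Y,\eta\rangle
\end{equation}
for all tangent $\xi,\eta$. Taking a trace gives
$$\dv\Gamma=-m\,w^{m+1}A\nabla u+(m+1)Y.$$
The fields $Q_M$ are divergence-free \cite{CY}, and so are $\Psi$ and $A$. The definition of $\Gamma$ thus gives
$$\dv\Gamma=(m+1)\,w^{-1}\Gamma\nabla w+w^{m+1}A\nabla u.$$
Comparing the two expressions, we find
\begin{equation}\label{Y}
Y=w^{-1}\Gamma\nabla w+w^{m+1}A\nabla u.
\end{equation}

\medskip
{\it Step 2 - The zeros of $u$.}
First, $u$, $\nabla u$, and $\Gamma$ have no common zero. Indeed, \eqref{system} and \eqref{Y} give $|\nabla\Gamma|\le C(|\nabla u|+|\Gamma|)$. Since $R_M=(\det Q_M)^{1/(m-1)}Q_M^{-1}$ depends smoothly on $Q_M$, we also have
$$|\nabla^2z+zI|=|R_K-R_L|\le C|\Psi|\le C'(|\Gamma|+|u|).$$
By Gr\"onwall's inequality along great circles, a common zero would force $u\equiv0$.

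Let $N=\{u=0\}$. At a point of $N$ where $\nabla u=0$ we have $\Gamma\ne0$. There $\Psi\ne0$, so $R_K\ne R_L$, and so $\nabla^2u\ne0$. Applying the implicit function theorem to $u$ or to one of its first derivatives, we see that $N$ is covered by countably many $C^2$ hypersurfaces.

Next, the set $N_0=\{u=0,\ \Gamma=0\}$ is finite. Otherwise a sequence in $N_0$ converges to a point of $N_0$ with a limiting direction $\xi\neq 0$. At that point $\partial_\xi u=0$ and $\nabla_\xi\Gamma=0$. Then \eqref{system} gives $Y=0$, and \eqref{Y} gives $\nabla u=0$. This is a common zero, which we have excluded.

\medskip
{\it Step 3 - Choosing a great circle.}
Let $\Sigma$ be one of the hypersurfaces covering $N$. The pairs $(\theta,\xi)$, where $\theta\in\Sigma$ and $\xi\perp\theta$ is a unit vector, form a manifold of dimension $2n-4=\dim G(n,2)$. Consider the map $(\theta,\xi)\mapsto\operatorname{span}\{\theta,\xi\}$.

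Call a pair \emph{bad} if $\theta\in N$ and the form $\Gamma(\theta)$ vanishes on $\{\theta,\xi\}^\perp$. In that case the linear form $\langle\xi,\cdot\rangle$ divides $\Gamma(\theta)$. For $\theta\notin N_0$ this happens for only finitely many $\xi$. Hence the bad pairs form a null set, and so does their image in $G(n,2)$. The critical values of the map also form a null set, by Sard's theorem.

Choose a plane $V$ outside all of these countably many null sets. Then $N\cap V$ is countable, and for each $\theta\in N\cap V$ the form $\Gamma(\theta)$ is not identically zero on $V^\perp$. So there is a unit vector $\eta\in V^\perp$ with
$$\Gamma(\theta)(\eta,\eta)\ne0\qquad\text{for all }\theta\in N\cap V.$$

\medskip
{\it Step 4 - A winding number.}
Consider the $C^1$ map
$$\Phi=\big(u,\Gamma(\eta,\eta)\big):S^{n-1}\cap\eta^\perp\to\R^2.$$
It is odd and does not vanish on the circle $S^{n-1}\cap V$. Its winding number along this circle is therefore odd. Since $\dim\eta^\perp\ge3$, the circle bounds a two-dimensional hemisphere in $\eta^\perp$, and the image of this hemisphere must contain a neighborhood of the origin. But $\Phi$ has rank at most one everywhere by \eqref{tan}, so the image has area zero. This contradiction shows that $u\equiv0$, that is, $K=L$.
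\end{proof}

\section{Projections onto hyperplanes}

When $k=n-1$, there is no subspace of dimension $k+2$ in which to compare mixed volumes. Steps 1 and 2 of the proof of Theorem~\ref{T1} still apply, and they suffice for a large class of bodies.

\begin{theorem}\label{T3}
Let $K\subset\R^n$, $n\ge3$, be a convex body such that $S_K$ is singular and the measures $S_K$ and $S_{-K}$ are mutually singular. Let $L$ be a convex body with $L\sim_{n-1}K$.
\begin{enumerate}
\item[(i)] We have $|L|\ge|K|$, with equality only if $L=K$.
\item[(ii)] If $K$ is strictly convex, then $L=K$.
\end{enumerate}
\end{theorem}

In particular, a polytope without parallel facets is determined by its volume together with the volumes and centroids of its hyperplane projections.

\begin{proof}
Translate both bodies by the same vector so that the origin is interior to $L$. Choose a Borel set $\Omega$ that carries $S_K$ and is disjoint from $-\Omega$. By \eqref{even}, $S_L$ is carried by $\Omega\cup(-\Omega)$, and on $\Omega$ we have
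$$S_L=\tau S_K,\qquad S_{-L}=(1-\tau)S_K$$
for some function $0\le\tau\le1$. By \eqref{zero}, $\nu=0$. Restricting this identity to $\Omega$, we obtain
\begin{equation}\label{comb}
x_K=\tau\,x_L+(1-\tau)(-x_{-L})\in L\qquad S_K\text{-almost everywhere},
\end{equation}
where a term with zero coefficient is omitted.

(i) The inner product of \eqref{comb} with $\theta$ gives $h_K=\tau h_L-(1-\tau)h_{-L}$. Also
$$n|K|=\int_\Omega h_K\,dS_K,\qquad n|L|=\int_\Omega\big(\tau h_L+(1-\tau)h_{-L}\big)\,dS_K.$$
Consequently,
$$n(|L|-|K|)=2\int_\Omega(1-\tau)\,h_{-L}\,dS_K\ge0.$$
If equality holds, then $\tau=1$ almost everywhere, so $S_L=S_K$. By Minkowski's uniqueness theorem $L$ is a translate of $K$, and the centroids of the projections force $L=K$.

(ii) By strict convexity, $x_K(\theta)$ is the only point of $K$ with outer normal $\theta$. Hence \eqref{comb} says that almost every point of $\partial K$ lies in $L$, and so $K\subset L$. The hyperplane projections of the two bodies are nested and have equal volumes. They therefore coincide, and $K=L$.
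\end{proof}

\begin{corollary}
Let $n\ge3$. There is a dense $G_\delta$ set of convex bodies $K\subset\R^n$, in the Hausdorff metric, with the following property: if $L$ is a convex body and $L\sim_kK$ for some $1\le k\le n-1$, then $L=K$.
\end{corollary}

\begin{proof}
Two finite measures $\mu,\mu'$ on the sphere are mutually singular if and only if, for every $j$, there is a continuous function $0\le f\le1$ with
$$\int f\,d\mu+\int(1-f)\,d\mu'<\frac1j.$$
Area measures depend weakly continuously on the body. Hence the bodies for which $S_2(K,\cdot),\dots,S_{n-1}(K,\cdot)$ are singular and $S_K$, $S_{-K}$ are mutually singular form a $G_\delta$ set. This set is dense, because it contains all polytopes without parallel facets. The strictly convex bodies also form a dense $G_\delta$ set, by a theorem of Klee; see \cite[Section~2.7]{Sch}. By Baire's theorem the intersection of the two sets is a dense $G_\delta$ set, and Theorems~\ref{T1} and~\ref{T3} apply to all of its members.
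\end{proof}

\end{document}
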